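\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\divf}{{\rm div}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{0-cycles with modulus on a surface via Mayer--Vietoris}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be an effective Cartier divisor on a non-singular quasi-projective
surface $X$ over an arbitrary field. We give a short proof of Krishna's exact
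sequence relating $\CH_0(X,D)$, $K_0(X,D)$ and $\Pic(X,D)$. A class with
trivial rank and determinant is written as a Mayer--Vietoris boundary, and this
boundary is seen to come from a curve. The proof uses neither the Gersten
resolution nor the theorem of Kato and Saito that closed points generate
$H^2_{nis}(X,\sK^M_{2,(X,D)})$. We recover the latter as a consequence.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:Intro}
The Chow groups with modulus of Kerz--Saito \cite{KeS} and Binda--Saito
\cite{BS} are expected to describe the $K$-theory of a non-singular scheme
relative to a divisor. For 0-cycles on a surface, such a description was found
by Krishna \cite[Theorem~1.2]{Kr}, who applied it to a question of Kerz and
Saito and to the failure of localization for cycles with modulus. The purpose
of this note is to deduce his theorem from the basic exact sequences of
$K$-theory.

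\subsection{Main result}\label{sect:MR}
We write $\Pic(X,D)$ for the group of isomorphism classes of line bundles on
$X$ with a trivialization along $D$, and $\wt{K}_0(X,D)\subseteq K_0(X,D)$ for
the subgroup of classes of rank zero. We write $\sK^M_{2,(X,D)}$ for the kernel
of the restriction map of Milnor $K$-sheaves $\sK^M_{2,X}\to\sK^M_{2,D}$.

\begin{thm}[Krishna]\label{thm:Main}
Let $D$ be an effective Cartier divisor on a non-singular quasi-projective
surface $X$ over a field $k$. Then the classes of the closed points of
$X\setminus D$ define a homomorphism $cyc$ on $\CH_0(X,D)$, and the sequence
\begin{equation}\label{eqn:Main}
\CH_0(X,D)\xrightarrow{cyc}\wt{K}_0(X,D)\xrightarrow{\det}\Pic(X,D)\to 0
\end{equation}
is exact. Moreover, $cyc$ induces a surjection
$\CH_0(X,D)\surj H^2_{nis}(X,\sK^M_{2,(X,D)})$.
\end{thm}

Here non-singular means regular. The field may be finite or imperfect, and $D$
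may be singular and non-reduced.

\begin{remk}
The rank of a relative class vanishes along $D$. Hence
$\wt{K}_0(X,D)=K_0(X,D)$ if $D$ meets every connected component of $X$, and
\eqref{eqn:Main} is then the sequence as printed in \cite{Kr}. Otherwise the
restriction to rank zero is necessary, as the class $[\sO_X]$ shows when
$D=\emptyset$.
\end{remk}

\subsection{Earlier proofs}\label{sect:Earlier}
The proof in \cite{Kr} takes place in the cohomology of $K$-sheaves. To show
that $cyc$ is well defined, it constructs a Gysin map from the relative Picard
group of a curve to $H^2(X,\sK_{2,(X,D)})$, using sheafified cofiber sequences
and the Gersten resolution. For exactness in the middle, it quotes a theorem
from higher class field theory \cite[Theorem~2.5]{KS}, by which closed points
generate the top Nisnevich cohomology of the relative Milnor $K$-sheaf.
The later work \cite{RS} also obtains surjectivity from \cite{KS}.

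It is now known that $cyc$ is injective as well, by the work of Binda--Krishna
\cite{BK}, Binda--Krishna--Saito \cite{BKS} and Gupta--Krishna--Rathore
\cite{GKR}. These papers go through Bertini theorems and the theory of 0-cycles
on the singular surface $X\amalg_D X$. We do not treat injectivity here. Cycle
class maps to relative $K$-theory in higher dimensions are constructed in
\cite{BK}, \cite{GK} and, for affine $D$, in \cite{Iwasa}.

\subsection{Outline of the proof}
We prove \eqref{eqn:Main} without sheaf cohomology. Let $\alpha$ have trivial
rank and determinant. After removing finitely many points outside $D$, we can
cover $X$ by two open sets $U$ and $V$ on which $\alpha$ vanishes. Then
$\alpha$ is the boundary of a relative $K_1$-class on $U\cap V$. This class can
be chosen of determinant one, and so is supported on a curve. The key
observation is that the points where this curve is singular or meets $D$ all lie
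in $U$. They can therefore be deleted from $V$ without changing $U\cup V$.
After this, Quillen's localization theorem shows that $\alpha$ is pushed forward
from a non-singular curve, where every class of rank zero is a 0-cycle.

This argument, given in \S~\ref{sect:Proof}, is the contribution of this note;
we have not found it in the literature. The preliminary lemmas are essentially
known, and we include their proofs. Lemmas~\ref{lem:Nis} and~\ref{lem:Curve}
correspond to \cite[Lemmas~2.1 and 3.1]{Kr}. The Tor-independence used in
\S~\ref{sect:Chow} appears in the proof of \cite[Lemma~3.2]{Kr}, and
Gupta--Krishna \cite{GK} also construct their map to relative $K$-theory by
reduction to curves.

\section{Review of relative $K$-theory and cycles with modulus}
\label{sect:Review}
We fix $(X,D)$ as in Theorem~\ref{thm:Main}. A curve is a quasi-projective
$k$-scheme of pure dimension one, not necessarily connected. For a separated
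Noetherian $X$-scheme $T$, we put $D_T=D\times_X T$ and let $K(T,D)$ be the
homotopy fiber of $K(T)\to K(D_T)$. We define $\wt{K}_0(T,D)$ and $\Pic(T,D)$ as
for $X$, and put
\[
\sO^\times(T,D)=\Ker\big(\sO(T)^\times\to\sO(D_T)^\times\big).
\]
If $T=\Spec(A)$, we also write $A$ in place of $T$.

\subsection{Two exact sequences}\label{sect:Seq}
Let $T=U\cup V$ be an open cover. The Mayer--Vietoris theorem
\cite[Theorem~8.1]{TT} for $T$ and $D_T$ gives an exact sequence, natural in
the cover,
\begin{equation}\label{eqn:MV}
\begin{split}
K_1(U,D)\oplus K_1(V,D)&\to K_1(U\cap V,D)\\
&\xrightarrow{\partial}K_0(T,D)\to K_0(U,D)\oplus K_0(V,D).
\end{split}
\end{equation}

Let $T$ be regular and let $i:Z\hookrightarrow T$ be a closed subscheme disjoint
from $D_T$. As $D_{T\setminus Z}=D_T$, the maps $K(T,D)\to K(T\setminus Z,D)$
and $K(T)\to K(T\setminus Z)$ have the same homotopy fiber. By Quillen's
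localization theorem \cite[\S~7, Proposition~3.2]{Quillen}, this fiber is the
$K$-theory $G(Z)$ of coherent sheaves on $Z$. So we have exact sequences
\begin{equation}\label{eqn:Loc}
K_{n+1}(T\setminus Z,D)\to G_n(Z)\xrightarrow{i_*}K_n(T,D)\to
K_n(T\setminus Z,D).
\end{equation}

\subsection{The determinant}\label{sect:Det}
Rank and top exterior power define a natural map of connective spectra from
connective $K$-theory to the Picard groupoid of graded line bundles (see, e.g.,
\cite[Proposition~5.3]{BhS}). Taking the fibers of restriction to $D_T$, we get
natural homomorphisms
\begin{equation}\label{eqn:Det}
\det:\wt{K}_0(T,D)\surj\Pic(T,D),\qquad
\det:K_1(T,D)\surj\sO^\times(T,D).
\end{equation}
Both are surjective. Indeed, $\sL\mapsto[\sL]-[\sO]$ is a natural pointed map
from the groupoid of line bundles to the $K$-theory space, and it is a section
of the determinant in rank zero. We put
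\[
SK_0(T,D)=\Ker\big(\det:\wt{K}_0(T,D)\to\Pic(T,D)\big).
\]

By naturality, the determinant commutes with Mayer--Vietoris boundaries. That
is, for $\beta\in K_1(U\cap V,D)$, the class $\det(\partial\beta)$ is obtained by
gluing the trivial objects on $U$ and $V$ along the unit $\det(\beta)$. In
particular,
\begin{equation}\label{eqn:Glue}
\partial\beta\in SK_0(T,D)\ \Longrightarrow\
\det(\beta)\in\sO^\times(U,D)\cdot\sO^\times(V,D).
\end{equation}

\begin{lem}\label{lem:Local}
\begin{enumerate}
\item If $T=\Spec(A)$ is semi-local, then $\wt{K}_0(A,D)=0$ and
$\det:K_1(A,D)\to\sO^\times(A,D)$ is an isomorphism.
\item Let $T$ be quasi-projective over $k$ and let $\Sigma\subset T$ be a finite
set of points, not necessarily closed. Then every class in $\wt{K}_0(T,D)$, and
every class of determinant one in $K_1(T,D)$, vanishes on some open
neighborhood of $\Sigma$.
\end{enumerate}
\end{lem}
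\begin{proof}
Let $I\subseteq A$ be the ideal of $D_T$. Since $A$ is semi-local, the map
$K_1(A)\to K_1(A/I)$ is the surjection $A^\times\to(A/I)^\times$. So $K_0(A,D)$
injects into $K_0(A)$, on which the rank is injective. The assertion about $K_1$
is the classical fact that $SK_1(A,I)=0$ for every ideal of a commutative
semi-local ring \cite[Chapter~V, \S~9]{Bass}. (The classical group $K_1(A,I)$
agrees with the homotopical one; see \cite[IV.1.11]{Weibel}.)

In (2), the affine open neighborhoods of $\Sigma$ are cofinal among all its
neighborhoods, and their limit is the spectrum of the semi-local ring of $T$ at
$\Sigma$. Since $K$-theory commutes with filtered colimits of rings, (2) follows
from (1).
\end{proof}

\subsection{Comparison with Milnor $K$-cohomology}\label{sect:Nis}
The next lemma is needed only for the last sentence of Theorem~\ref{thm:Main}.

\begin{lem}\label{lem:Nis}
There is a canonical isomorphism
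$H^2_{nis}(X,\sK^M_{2,(X,D)})\simeq SK_0(X,D)$.
\end{lem}
\begin{proof}
Let $\sK_q$ be the Nisnevich sheaf on $X$ associated to $K_q(-,D)$. Nisnevich
descent \cite[Theorem~10.8]{TT} gives a spectral sequence
$H^p_{nis}(X,\sK_q)\Rightarrow K_{q-p}(X,D)$, concentrated in $0\le p\le 2$.
By Lemma~\ref{lem:Local}(1), the rank embeds $\sK_0$ in $\Z$ and the determinant
identifies $\sK_1$ with $\sO^\times(-,D)$. We get an exact sequence
\[
K_1(X,D)\xrightarrow{\det}\sO^\times(X,D)\to H^2_{nis}(X,\sK_2)\to
\wt{K}_0(X,D)\to H^1_{nis}(X,\sK_1).
\]
The first arrow is onto by \eqref{eqn:Det}. By naturality of the edge map with
respect to the determinant, the last arrow sends $\alpha$, up to sign, to the
torsor of trivializations of $\det(\alpha)$. Hence
$H^2_{nis}(X,\sK_2)\simeq SK_0(X,D)$.

Now let $\sN=\Ker(\sK_{2,X}\to\sK_{2,D})$ and consider the maps
$\sK_2\to\sN\leftarrow\sK^M_{2,(X,D)}$. The first is surjective, and its kernel
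is supported on $D$, which has cohomological dimension at most one. The second
is bijective on the stalks at non-closed points, because $K^M_2=K_2$ for local
rings with infinite residue field \cite{vdK}. Its kernel and cokernel are thus
supported in dimension zero and have no higher cohomology. It follows that both
maps induce isomorphisms on $H^2_{nis}$.
\end{proof}

\subsection{Curves and 0-cycles with modulus}\label{sect:Chow}
By a {\sl curve over $(X,D)$} we mean a finite morphism $f:C\to X$ from a
non-singular curve, no component of which maps into $D$. We let $A_C$ be the
semi-local ring of $C$ at the points of $D_C$ and the generic points of $C$.
For $T=X$ or $C$, let $\sZ_0(T,D)$ be the group of 0-cycles on $T\setminus D_T$.
The group $\CH_0(X,D)$ is the quotient of $\sZ_0(X,D)$ by the subgroup generated
by the cycles
\[
f_*\divf(g),\qquad f:C\to X\ \text{a curve over }(X,D),\quad
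g\in\sO^\times(A_C,D).
\]
The definition by means of curves in $X\times{\mathbb P}^1_k$ gives the same
group \cite[Theorem~3.3]{BS}.

Let $f:C\to X$ be a curve over $(X,D)$, and write $C_W=f^{-1}(W)$ for
$W\subseteq X$ open. Since $X$ is regular, $f_*$ preserves perfect complexes.
A local equation of $D$ is a non-zero-divisor on $C$, so $C$ and $D$ are
Tor-independent over $X$. Hence $D_C\to D$ also has finite Tor-dimension, and
push-forward commutes with derived restriction to $D$ through the base change
isomorphism \cite[3.16, 3.18]{TT}. All this is compatible with restriction to
open subsets of $X$. Taking homotopy fibers, we obtain a map of presheaves of
spectra
\begin{equation}\label{eqn:PF}
f_*:K(C_W,D)\to K(W,D),\qquad W\subseteq X\ \text{open},
\end{equation}
lying over the usual push-forward $K(C_W)\to K(W)$. Being a map of presheaves,
it commutes with the boundary $\partial$ of \eqref{eqn:MV} and induces a map
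between the sequences \eqref{eqn:Loc}. The term $G(Z)$ there was identified in
absolute $K$-theory, so the induced map on it is the usual push-forward. Thus,
for $Z\subset W$ closed and disjoint from $D$, we have
\begin{equation}\label{eqn:PF-supp}
f_*\circ i_*=i_*\circ f_*:\ G_n(f^{-1}(Z))\to K_n(W,D).
\end{equation}

\section{The cycle class map and its image}\label{sect:CCM}
Let $T$ be $X$ or a curve over $(X,D)$. For a closed point
$x\in T\setminus D_T$, let $cyc([x])$ be the image of $[k(x)]$ under the map
$i_*:G_0(\{x\})\to K_0(T,D)$ of \eqref{eqn:Loc}. This class vanishes on
$T\setminus\{x\}$, so it has rank zero. We get a homomorphism
\[
cyc:\sZ_0(T,D)\to\wt{K}_0(T,D),
\]
compatible with restriction to open subsets. For a curve $f:C\to X$ over
$(X,D)$, the formula \eqref{eqn:PF-supp} with $W=X$ and $Z$ a closed point gives
\begin{equation}\label{eqn:PF-cyc}
f_*\circ cyc=cyc\circ f_*.
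\end{equation}

\begin{lem}\label{lem:Curve}
For a curve $C$ over $(X,D)$, the map $cyc:\sZ_0(C,D)\to\wt{K}_0(C,D)$ is
surjective, and it kills $\divf(g)$ for every $g\in\sO^\times(A_C,D)$.
\end{lem}
\begin{proof}
The colimit of \eqref{eqn:Loc} over the finite closed subsets of
$C\setminus D_C$ is an exact sequence
\[
K_1(A_C,D)\xrightarrow{\delta}\sZ_0(C,D)\xrightarrow{cyc}K_0(C,D)\to
K_0(A_C,D).
\]
By Lemma~\ref{lem:Local}(1), the last arrow kills $\wt{K}_0(C,D)$ and the first
group is $\sO^\times(A_C,D)$. The map $\delta$ factors through the absolute
boundary map on $K_1(A_C)=A_C^\times$, which is the divisor map up to sign
\cite[\S~7, Lemma~5.16]{Quillen}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}\label{sect:Proof}
By \eqref{eqn:PF-cyc} and Lemma~\ref{lem:Curve}, the map $cyc$ factors through
$\CH_0(X,D)$. For a closed point $x\notin D$, the determinant of $cyc([x])$ is
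trivial in $\Pic(X\setminus\{x\},D)$, and a trivialization extends across $x$
because $X$ is a normal surface. So $cyc$ takes values in $SK_0(X,D)$. In view of
\eqref{eqn:Det} and Lemma~\ref{lem:Nis}, it only remains to show that every
$\alpha\in SK_0(X,D)$ is the class of a 0-cycle.

\medskip

{\sl Step 1: Writing $\alpha$ as a boundary.}
By Lemma~\ref{lem:Local}(2), $\alpha$ vanishes on an open set $U$ containing the
generic points of $X$ and of $D$. The set $D\setminus U$ is finite. By the same
lemma, $\alpha$ vanishes on an open set $V$ containing $D\setminus U$ and the
generic points of $X\setminus U$. Then $S=X\setminus(U\cup V)$ is finite and
disjoint from $D$. By \eqref{eqn:Loc}, the kernel of
$K_0(X,D)\to K_0(X\setminus S,D)$ is generated by the classes of the points of
$S$. We may therefore replace $X$ by $U\cup V$. Putting $W=U\cap V$, we get from
\eqref{eqn:MV} that
\[
\alpha=\partial\beta\qquad\text{for some }\beta\in K_1(W,D).
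\]
By \eqref{eqn:Glue}, we have $\det(\beta)=uv$ with $u\in\sO^\times(U,D)$ and
$v\in\sO^\times(V,D)$. Using \eqref{eqn:Det}, lift $u$ to $K_1(U,D)$ and $v$ to
$K_1(V,D)$, and subtract the restrictions of these lifts from $\beta$. This does
not change $\partial\beta$, so we may assume that $\det(\beta)=1$.

\medskip

{\sl Step 2: Shrinking $V$.}
By Lemma~\ref{lem:Local}(2), $\beta$ vanishes outside a reduced closed subscheme
$Z\subset W$ which contains no generic point of $W$ or of $D_W$. Thus
$\dim(Z)\le 1$ and $Z\cap D$ is finite. Let $F$ consist of $Z\cap D$, the
singular points of $Z$ and the isolated points of $Z$. This is a finite set of
closed points of $X$. Since $F\subset U$, the open sets $U$ and $V\setminus F$
still cover $X$. By the naturality of \eqref{eqn:MV}, $\alpha$ is the boundary of
$\beta|_{W\setminus F}$ for this new cover.

Removing $F$ from $V$, $W$ and $Z$, we may thus assume that $Z$ is a non-singular
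curve (possibly empty), closed in $W$ and disjoint from $D$. Now \eqref{eqn:Loc}
applies and gives
\[
\beta=i_*\gamma\qquad\text{for some }\gamma\in G_1(Z)=K_1(Z).
\]

\medskip

{\sl Step 3: Taking the boundary on a curve.}
Let $f:C\to X$ be the normalization of the closure of $Z$ in $X$. This is a curve
over $(X,D)$. Since $Z$ is non-singular and closed in $W$, we have $C_W=Z$.
Since $Z$ misses $D$, we have $K_1(C_W,D)=K_1(Z)$, and \eqref{eqn:PF-supp} shows
that $f_*\gamma=i_*\gamma=\beta$. As \eqref{eqn:PF} commutes with the boundary
maps of the covers $C=C_U\cup C_V$ and $X=U\cup V$, we find
\[
\alpha=\partial(f_*\gamma)=f_*(\partial\gamma).
\]
The class $\partial\gamma\in K_0(C,D)$ vanishes on $C_U$ and on $C_V$, so it has
rank zero. By Lemma~\ref{lem:Curve}, it equals $cyc(z)$ for some
$z\in\sZ_0(C,D)$. Hence $\alpha=cyc(f_*z)$ by \eqref{eqn:PF-cyc}, and the theorem
is proved.
\hfill$\square$

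\begin{remk}
The surjection $\CH_0(X,D)\surj H^2_{nis}(X,\sK^M_{2,(X,D)})$ so obtained is the
cycle class map of \cite{Kr}. Indeed, for a closed point $x\notin D$, the descent
spectral sequence with support in $x$ maps to the one in Lemma~\ref{lem:Nis}.
So $cyc([x])$ corresponds to the image of the generator of
$H^2_{\{x\}}(X,\sK_{2,X})\simeq G_0(\{x\})=\Z$.
\end{remk}

\end{document}
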